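\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}

\title{Birkhoff's ergodic theorem for sublinear Markov processes}
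\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Birkhoff's ergodic theorem for a sublinear Markov operator on a Polish space which has a regular invariant sublinear expectation and for which the eigenvalue $1$ is simple. Quasi-surely, the time averages of an observable cluster in the set of its means under stationary probabilities. No smaller set has this property, and the averages converge in law to the maximal distribution on it. No independence, mixing, Lyapunov function or dominating measure is assumed. The proof observes the process along an independent renewal sequence with infinite mean.

When the upper probability on the state space is continuous, we also obtain an ergodic decomposition. Each path meets only finitely many components, the upper expected averages converge quasi-surely, and the zero--one law on the path space is equivalent to having finite ergodic components.
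\end{abstract}

\section{Introduction}
Let $\Omega$ be a Polish space, and let $\cH$ be either the space $B_b(\Omega)$ of bounded Borel functions or the space $C_b(\Omega)$ of bounded continuous functions, with the supremum norm. A sublinear expectation $\cE$ on $\cH$ is a monotone, constant preserving, subadditive and positively homogeneous functional. It is \emph{regular} if $\cE[g_k]\to0$ whenever $g_k\in\cH$ and $g_k\downarrow0$. Writing $\pi(g)=\int g\,d\pi$, we set
\[
\core(\cE)=\{\pi\text{ a Borel probability}:\pi(g)\le\cE[g]\text{ for all }g\in\cH\}.
\]
For universally measurable $g$ bounded from below, let $\cE[g]=\sup_{\pi\in\core(\cE)}\pi(g)$, and put $V(A)=\cE[1_A]$. A set with $V(A)=0$ is \emph{polar}, and a statement holds quasi-surely (q.s.) if it holds off a polar set. If $\cH=B_b(\Omega)$, regularity makes $V$ a continuous upper probability. If $\cH=C_b(\Omega)$, it only makes the core tight. The core may then contain uncountably many mutually singular probabilities, as happens for $G$-expectations \cite{Peng}.

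The ergodic theory of a transformation preserving a continuous upper probability is well developed. Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} proved that Birkhoff averages converge q.s. Feng and Zhao \cite{FZ} and Feng, Wu and Zhao \cite{FWZ} related constancy of the limit to simplicity of the eigenvalue $1$. Sheng and Song \cite{SS} and Feng, Huang, Liu and Zhao \cite{FHLZ} described the case in which every invariant set has capacity $0$ or $1$. The system then has finitely many ergodic components, and the limit takes finitely many values.

To apply these results to a stochastic process, one needs continuity on the \emph{path space}. This fails already for an i.i.d.\ sequence with uncertain mean, whose averages can oscillate over a whole interval \cite{Chen,Song}. The laws of large numbers available for such processes rest on independence \cite{Peng,Chen,Song}, on a finite state space \cite{DDL}, or on a mixing rate, as in the theorem of Huang, Liu, Peng and Qu \cite{HLPQ} for exponentially mixing sequences. Recently Zhao and Zhao \cite{ZZ1,ZZ2} obtained exponential convergence of sublinear Markov semigroups from a Lyapunov inequality and a local contraction. Birkhoff's theorem needs nothing of this kind, and it is natural to ask whether stationarity and ergodicity suffice in the sublinear theory too. We show that they do for Markov processes, with regularity required only on the \emph{state space}.

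\begin{definition}\label{def:sms}
A \emph{sublinear Markov operator} is a map $T:\cH\to\cH$ such that, for each $x$, the functional $g\mapsto Tg(x)$ is a regular sublinear expectation. Its core is denoted by $\cK(x)$. We call $(\Omega,\cH,\cE,T)$ a \emph{sublinear Markov system} (SMS) if $\cE$ is a regular sublinear expectation and
\begin{equation}\label{eq:inv}
\cE[Tg]\le\cE[g]\quad\text{for all }g\in\cH .
\end{equation}
A \emph{fixed point} is a bounded upper semianalytic function $h$ with $h(x)=\sup_{p\in\cK(x)}p(h)$ for all $x$. The system is \emph{ergodic} if every fixed point is q.s.\ constant.
\end{definition}

\begin{rem}
A function $h$ is upper semianalytic if the sets $\{h>t\}$ are analytic. Condition \eqref{eq:inv} covers invariant expectations as well as non-invariant initial laws. Ergodicity is the simplicity of the eigenvalue $1$, the criterion proposed in \cite{FZ}. The basic examples are $Tg=g\circ\theta$ for an ergodic transformation $\theta$, the transition operator of an ergodic Markov chain, and $Tg=\cE[g]$, which gives i.i.d.\ sequences in the sense of Peng.
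\end{rem}

Let $X_0,X_1,\ldots$ be the coordinates on $\Omega^{\mathbb Z_+}$, with natural filtration $(\cF_n)$. A law $P$ on this space is \emph{admissible} if
\[
E_P[g(X_{n+1})\mid\cF_n]\le Tg(X_n)\quad P\text{-a.s., for all }n\ge0\text{ and }g\in\cH .
\]
Let $\cP_x$ consist of the admissible laws with $X_0=x$, and $\cP$ of those with initial law in $\core(\cE)$. The corresponding upper expectations are $\hE_x$ and $\hE$, and the upper probabilities are $\V_x$ and $\V$. On the path space, q.s.\ refers to $\V$. A probability $m$ is \emph{stationary} if $mq=m$ for a Borel kernel $q$ with $q(x,\cdot)\in\cK(x)$ for all $x$. Let $\cM$ be the set of stationary probabilities in $\core(\cE)$. For $f:\Omega\to\R^d$, the time averages and the space averages are
\[
S_nf=\frac1n\sum_{i=0}^{n-1}f(X_i)\qquad\text{and}\qquad\Gamma_f=\{m(f):m\in\cM\}.
\]

Our main result (Theorem \ref{thm:main}) concerns an ergodic SMS and a function $f$, continuous if $\cH=C_b(\Omega)$ and Borel otherwise, with a finite moment of some order greater than $2$. It states that
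\[
\dist(S_nf,\Gamma_f)\to0\quad\text{q.s.},\qquad\qquad
\hE[\varphi(S_nf)]\to\max_{\Gamma_f}\varphi
\]
for bounded Lipschitz $\varphi$, and that under a suitable admissible law every point of $\Gamma_f$ is a cluster point. In particular, the averages converge q.s.\ exactly when all elements of $\cM$ give $f$ the same mean. This answers Question 1 of \cite{HLPQ} for ergodic Markov systems. For bounded observables, the theorem contains both Birkhoff's theorem on Polish spaces and the laws of large numbers for regular i.i.d.\ sequences.

The difficult part is the quasi-sure statement. An admissible law is in general neither stationary nor Markov, and it may be singular to every stationary law. It can produce long excursions which are unlikely at each given time and yet occur infinitely often. In ergodic control this is the problem of sample-path optimality, where such excursions are ruled out by higher moments of hitting times or of a Lyapunov function \cite{Ara,CMS15}; a Lyapunov function alone is not enough \cite{CMS14}. We use instead the fact that \eqref{eq:inv} bounds expected averages along \emph{any} sequence of times independent of the path. Along a renewal sequence with infinite mean, waiting for a long excursion costs only one observation. This leads to a maximal inequality valid for every SMS (Theorem \ref{thm:max}).

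For $\cH=B_b(\Omega)$ we also treat non-ergodic systems. The components may now form a continuum, and a path may pass from one to another. Nevertheless, q.s.\ it meets only finitely many (Theorem \ref{thm:dec}). We deduce the Markov version of the equivalence in \cite{FHLZ} between the zero--one law and finite ergodic components (Theorem \ref{thm:fec}). We also prove that $\hE_x[S_nf]$ converges for quasi-every $x$ (Theorem \ref{thm:pointwise}). In control theory, such limits have been obtained from compactness and equicontinuity \cite{VZ}; see also \cite{Yu} on the constancy of long-run values.

Two questions are left open. We do not know whether the moment condition can be lowered. For non-ergodic systems, we prove the quasi-sure bound on $S_nf$ only for a finite partition into invariant ergodic pieces (Corollary \ref{cor:multi}).

Section \ref{sec:pre} collects the tools we need, and Section \ref{sec:max} proves the maximal inequality. The ergodic theorem is proved in Section \ref{sec:main} and the decomposition in Section \ref{sec:dec}. Section \ref{sec:app} deals with non-invariant initial laws and $G$-diffusions, and gives two counterexamples concerning the hypotheses.

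\section{Preliminaries}\label{sec:pre}
\subsection{Regular sublinear expectations}
Sets of probabilities carry the topology of pointwise convergence on $\cH$.

\begin{lemma}\label{lem:dini}
Let $\cE$ be a regular sublinear expectation. Then $\core(\cE)$ is convex and compact, and $\cE[g]=\max_{\pi\in\core(\cE)}\pi(g)$ for $g\in\cH$. If $g_k\in\cH$ decrease to a bounded function $g$, then $\cE[g_k]\downarrow\cE[g]$.
\end{lemma}
\begin{proof}
The first statement follows from the Hahn--Banach, Daniell--Stone and Banach--Alaoglu theorems; see \cite{Peng}. Let $\ell=\lim_k\cE[g_k]$. The sets $\{\pi\in\core(\cE):\pi(g_k)\ge\ell\}$ are nonempty, compact and decreasing. A common element satisfies $\pi(g)\ge\ell$.
\end{proof}

\subsection{Admissible laws}
From now on $(\Omega,\cH,\cE,T)$ is an SMS. We write $\sigma$ for the shift on the path space and $\cI$ for the family of Borel sets $A$ with $\sigma^{-1}A=A$. By \eqref{eq:inv} and induction,
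\begin{equation}\label{eq:marg}
P\circ X_n^{-1}\in\core(\cE)\quad\text{for all }P\in\cP\text{ and }n\ge0 .
\end{equation}
Thus polar sets are q.s.\ never visited.

Let $\mathcal D\subset C_b(\Omega)$ be the rational span of a countable family which separates finite measures. Since $\cK(x)$ is compact and convex, the separation theorem shows that $p\in\cK(x)$ if and only if $p(g)\le Tg(x)$ for all $g\in\mathcal D$. Hence the graphs of $x\mapsto\cK(x)$ and $x\mapsto\cP_x$ are Borel. Moreover, $P$ is admissible if and only if, for each $n$, the conditional law of $X_{n+1}$ given $\cF_n$ lies a.s.\ in $\cK(X_n)$. Admissibility is therefore preserved by conditioning on the past and by pasting. The standard results of dynamic programming now apply. For (i) below see the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kechris}, and for (ii) see \cite[Chapter 7]{BS} and \cite{NvH}.

\begin{lemma}\label{lem:dp}
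\begin{enumerate}
\item[(i)] For each $g\in\cH$ there is a Borel kernel $q$ with $q(x,\cdot)\in\cK(x)$ and $qg=Tg$.
\item[(ii)] Let $F$ be a bounded Borel function on the path space. Then $h(x)=\hE_x[F]$ is upper semianalytic, $\hE[F]=\cE[h]$, and $\hE_x[F\circ\sigma]=\sup_{p\in\cK(x)}p(h)$. For every admissible $P$, one has $E_P[F\circ\sigma^n\mid\cF_n]\le h(X_n)$ a.s.
\end{enumerate}
\end{lemma}

If $F\circ\sigma=F$, then $h$ is a fixed point, and L\'evy's martingale theorem gives
\begin{equation}\label{eq:levy}
F\le\liminf_{n\to\infty}h(X_n)\quad P\text{-a.s., for every admissible }P .
\end{equation}
For $f\in\cH$ define
\[
M_nf(x)=\hE_x[S_nf],\qquad
\overline f(x)=\hE_x\Big[\limsup_nS_nf\Big],\qquad
\underline f(x)=\hE_x\Big[\liminf_nS_nf\Big].
\]
The last two functions are fixed points, and $\underline f\le\liminf_nM_nf$ by Fatou's lemma. By Lemma \ref{lem:dp}(i), the functions $W_n=nM_nf$ satisfy $W_{n+1}=f+TW_n$ with $W_0=0$. In particular $M_nf\in\cH$, and the supremum defining it is attained by a sequence of Borel kernels.

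\begin{lemma}\label{lem:mart}
Let $f\in\cH$, $N\ge1$, and let $P$ be admissible. Then $S_nf\le S_n(M_Nf)+\zeta_n$ a.s., where $\zeta_n\to0$ a.s.\ and $E_P|\zeta_n|\le C_N\|f\|n^{-1/2}$. The constant $C_N$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $F_k=(S_Nf)\circ\sigma^k$. Then $|S_nf-\frac1n\sum_{k<n}F_k|\le2N\|f\|/n$ and $E_P[F_k\mid\cF_k]\le M_Nf(X_k)$. Along each residue class modulo $N$, the variables $F_k-E_P[F_k\mid\cF_k]$ are martingale differences bounded by $2\|f\|$. The strong law and orthogonality for such differences finish the proof.
\end{proof}

\subsection{Stationary probabilities}
The sets $\cK(x)$ are weakly compact and convex, with measurable support functions. The following is therefore a case of \cite[Theorem 3]{Strassen}.

\begin{lemma}[Strassen]\label{lem:strassen}
A probability $m$ is stationary if and only if $m(g)\le m(Tg)$ for all $g\in\cH$.
\end{lemma}

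Applying the classical ergodic theorem to the corresponding stationary Markov chain, we obtain
\begin{equation}\label{eq:birk}
m(f)\le m(\underline f)\quad\text{for all stationary }m\text{ and all }f\in\cH .
\end{equation}
The next lemma is the usual occupation measure argument.

\begin{lemma}\label{lem:c}
The set $\cM$ is nonempty, convex and compact. For $f\in\cH$,
\[
\lim_{n\to\infty}\cE[M_nf]=c(f):=\max_{m\in\cM}m(f).
\]
\end{lemma}
\begin{proof}
Convexity and compactness follow from Lemmas \ref{lem:dini} and \ref{lem:strassen}. Stationary chains show that $\cE[M_nf]\ge m(f)$ for $m\in\cM$. Choose $P_n\in\cP$ with $E_{P_n}[S_nf]=\cE[M_nf]$, and put $\pi_n(g)=E_{P_n}[S_ng]$. Then $\pi_n\in\core(\cE)$ by \eqref{eq:marg}, and $\pi_n(g)\le\pi_n(Tg)+2\|g\|/n$. Every cluster point of $(\pi_n)$ thus belongs to $\cM$, and one of them satisfies $m(f)=\limsup_n\cE[M_nf]$.
\end{proof}

\section{A maximal inequality along renewal times}\label{sec:max}
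Let $0=\tau_0<\tau_1<\cdots$ be a renewal sequence whose increments have the law $(p_s)_{s\ge1}$ given by $\sum_sp_sz^s=1-\sqrt{1-z}$. Thus $2\tau_k$ is the $k$th return of a simple random walk to the origin. Expectation with respect to this sequence is denoted by $\bE$. The probability that $s\ge1$ is one of the $\tau_k$ equals
\begin{equation}\label{eq:u}
u_s=4^{-s}\binom{2s}{s}=(2s-1)p_s .
\end{equation}
The sequence $u_s$ is decreasing and of order $s^{-1/2}$. We first show that one stopping rule detects the upper Ces\`aro limit of an arbitrary nonnegative sequence.

\begin{lemma}\label{lem:renewal}
Let $r>2$ and $\e,\lambda>0$, and let $(b_s)_{s\ge1}$ be nonnegative numbers. Put
\[
N=\inf\Big\{k\ge1:\sum_{j=1}^k\big(b_{\tau_j}+\e b_{\tau_j}^r-\lambda\big)\le0\Big\}.
\]
If $\bE N<\infty$, then $\limsup_n\frac1n\sum_{s=1}^nb_s\le\lambda$.
\end{lemma}
\begin{proof}
Let $N_k$ be defined as $N$, with $\tau_k,\tau_{k+1},\ldots$ in place of $\tau_1,\tau_2,\ldots$. The conditional law of $N_k$ given $\tau_k=s$ does not depend on $k$. Let $H(s)$ be its mean, so that $\sum_sp_sH(s)=\bE N<\infty$. Put
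\[
Y_n=\sum_{k\ge1:\,\tau_k\le n}N_k,\qquad K_n=\#\{k\ge1:\tau_k\le n\}.
\]
By \eqref{eq:u} and Kronecker's lemma,
\begin{equation}\label{eq:YK}
\bE Y_n=\sum_{s=1}^n(2s-1)p_sH(s)=o(n),\qquad \bE K_n=\sum_{s=1}^nu_s=O(\sqrt n).
\end{equation}

Fix $1\le t\le n$. Let $I=\{k:t\le\tau_k\le n\}$ and $D=\sum_{k\in I}(b_{\tau_k}-\lambda)$. We claim that
\begin{equation}\label{eq:D}
D\le CY_n^{1/r}K_n^{1-2/r},
\end{equation}
where $C$ depends only on $r,\e,\lambda$. Call $k\in I$ \emph{good} if $\sum_{j=k}^l(b_{\tau_j}-\lambda)>0$ for all $l\in I$ with $l\ge k$. Let $k_1<\cdots<k_J$ be the good indices, and put $y_i=b_{\tau_{k_i}}$. Moving from left to right, we can split $I$ into good singletons and blocks with nonpositive sum. Hence $D\le\sum_iy_i$.

The partial sums defining $N_{k_i}$ are positive up to the last index of $I$, where they exceed $\e\sum_{j\ge i}y_j^r$. After that they decrease by at most $\lambda$ at each step. So $N_{k_i}\ge(\e/\lambda)\sum_{j\ge i}y_j^r$, and summing over $i$ gives $\sum_jjy_j^r\le(\lambda/\e)Y_n$. Since $J\le K_n$ and $r>2$, H\"older's inequality yields
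\[
\sum_jy_j\le\Big(\sum_jjy_j^r\Big)^{1/r}\Big(\sum_{j\le K_n}j^{-1/(r-1)}\Big)^{(r-1)/r}\le CY_n^{1/r}K_n^{1-2/r}.
\]
This proves \eqref{eq:D}.

The two exponents in \eqref{eq:D} add up to less than $1$. Taking expectations and using H\"older's inequality again, we find that for all $t\le n$,
\[
\sum_{s=t}^nu_s(b_s-\lambda)=\bE D\le\delta_n:=C(\bE Y_n)^{1/r}(\bE K_n)^{1-2/r}.
\]
By \eqref{eq:YK}, $\delta_n=o(\sqrt n)$. As $u_s$ decreases, we can write $1/u_s=\sum_{t=1}^s\beta_t$ with $\beta_t\ge0$. Therefore
\[
\sum_{s=1}^n(b_s-\lambda)=\sum_{t=1}^n\beta_t\sum_{s=t}^nu_s(b_s-\lambda)\le\frac{\delta_n}{u_n}=o(n).\qedhere
\]
\end{proof}

By an \emph{observable} we mean a possibly unbounded function on $\Omega$ which is continuous if $\cH=C_b(\Omega)$ and Borel if $\cH=B_b(\Omega)$. The following theorem does not assume ergodicity. The second step of its proof adapts Garsia's proof \cite{Garsia} of Hopf's maximal lemma.

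\begin{theorem}\label{thm:max}
Let $(\Omega,\cH,\cE,T)$ be an SMS, and let $g\ge0$ be an observable with $\cE[g^r]<\infty$ for some $r>2$. For $\lambda>0$, put
\[
G=\Big\{x:\ \limsup_nS_ng\le\lambda\ \ P\text{-a.s.\ for every }P\in\cP_x\Big\}.
\]
Then $V(G)\ge1-\cE[g]/\lambda$.
\end{theorem}
\begin{proof}
The set $G$ is universally measurable by Lemma \ref{lem:dp}. Define $R:\cH\to\cH$ by the uniformly convergent series
\[
Rv=\sum_{s\ge1}p_sT^sv .
\]
It is monotone and preserves constants, and $\cE[Rv]\le\cE[v]$ by \eqref{eq:inv} and sublinearity. Fix $\e,\delta>0$. Put $a=g+\e g^r-\lambda+\delta$ and $a_k=a\wedge k$ for $k\ge0$, so that $a_k\in\cH$ and $a_k\ge-\lambda$. Let
\[
w_0=0,\qquad w_{k+1}=\big(R(a_k+w_k)\big)^+ .
\]
The functions $w_k\in\cH$ increase to a Borel function $w:\Omega\to[0,\infty]$.

\emph{Step 1: $\{w<\infty\}\subset G$.} Let $w(x)<\infty$ and $P\in\cP_x$. Admissibility and monotone convergence give, for every $n$,
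\[
\sum_{s\ge1}p_sE_P[(a+w)(X_{n+s})\mid\cF_n]\le w(X_n)\quad\text{a.s.}
\]
Take the renewal sequence independent of the path. Then
\[
U_k=w(X_{\tau_k})+\sum_{j=1}^ka(X_{\tau_j})\ge-k\lambda
\]
is a supermartingale for the filtration generated by $\tau_1,\ldots,\tau_k$ and $X_0,\ldots,X_{\tau_k}$, with $U_0=w(x)$. Let $N$ be as in Lemma \ref{lem:renewal}, with $b_s=g(X_s)$. It is a stopping time, and the partial sums of $(a-\delta)(X_{\tau_j})$ are at least $-\lambda$ up to and including time $N$. Hence $U_{N\wedge k}\ge\delta(N\wedge k)-\lambda$. Optional stopping gives
\[
\delta\,E_P[\bE N]\le w(x)+\lambda .
\]
So $\bE N<\infty$ for $P$-almost every path, and Lemma \ref{lem:renewal} shows that $x\in G$.

\emph{Step 2: the size of $\{w<\infty\}$.} Let $\chi_k=(1-w_k)^+$. Where $w_k>0$, we have $w_k\le w_{k+1}=R(a_k+w_k)$. Where $w_k=0$, we have $\chi_k=1$ and $R(a_k+w_k)\ge-\lambda$. Thus, everywhere,
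\[
a_k+w_k\le a_k+R(a_k+w_k)+\lambda\chi_k .
\]
Apply $\cE$ and cancel the finite number $\cE[a_k+w_k]$. This gives $0\le\cE[a]+\lambda\cE[\chi_k]$. By Lemma \ref{lem:dini} and Step 1, $\cE[\chi_k]\downarrow\cE[(1-w)^+]\le V(G)$. Consequently
\[
\lambda V(G)\ge\lambda-\delta-\cE[g]-\e\cE[g^r],
\]
and it remains to let $\e,\delta\to0$.
\end{proof}

\section{Birkhoff's ergodic theorem}\label{sec:main}
We begin with bounded scalar observables.

\begin{lemma}\label{lem:scalar}
Let $f\in\cH$, and suppose that $\overline f$ and $\underline f$ are q.s.\ constant. Then $\overline f=\underline f=c(f)$ q.s., and
\[
\limsup_nS_nf\le c(f)\quad\text{q.s.},\qquad\cE\big[|M_nf-c(f)|\big]\to0 .
\]
\end{lemma}
\begin{proof}
We may assume $f\ge0$. Write $c=c(f)$ and let $\lambda>c$. By Lemma \ref{lem:c}, $g=M_Nf$ satisfies $\cE[g]<\lambda$ for some $N$. The set $G$ of Theorem \ref{thm:max} is then not polar, and $\overline f\le\lambda$ on $G$ by Lemma \ref{lem:mart}. Hence the constant value of $\overline f$ is at most $c$. By \eqref{eq:birk}, that of $\underline f$ is at least $c$. So both equal $c$, and the quasi-sure bound follows from \eqref{eq:marg} and \eqref{eq:levy}.

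Fix $\e>0$ and put $a=f-c+\e$ and $W_n=nM_na$. Since $\liminf_nM_nf\ge\underline f$, we have $W_n\to\infty$ q.s. Let $w=\max_{0\le n\le k}W_n$ and $\chi=(1-w)^+$. By Lemma \ref{lem:dini} we can fix $k$ such that $\|a\|\cE[\chi]\le\e$. Considering the cases $w>0$ and $w=0$ as before, we get
\[
w\le a+Tw+\|a\|\chi .
\]
Choose a kernel $q$ with $qw=Tw$ as in Lemma \ref{lem:dp}(i), and sum this inequality along the Markov chain with kernel $q$. This gives $0\le M_na+\|a\|M_n\chi+\|w\|/n$. By \eqref{eq:marg}, $\cE[M_n\chi]\le\cE[\chi]$, so $\limsup_n\cE[(c-M_nf)^+]\le2\e$. Since $\e$ is arbitrary, Lemma \ref{lem:c} yields
\[
\cE\big[|M_nf-c|\big]\le\cE[M_nf]-c+2\cE[(c-M_nf)^+]\to0 .\qedhere
\]
\end{proof}

For $f\in\cH^d$, the set $\Gamma_f$ is compact and convex, with support function $v\mapsto c(v\cdot f)$. To steer the averages to one of its points, we use Blackwell's approachability strategy \cite{Blackwell}.

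\begin{lemma}\label{lem:steer}
Let $f\in\cH^d$, and suppose that $\cE[|M_n(v\cdot f)-c(v\cdot f)|]\to0$ for all $v\in\R^d$. Then
\begin{equation}\label{eq:up}
\hE[\dist(S_nf,\Gamma_f)]\to0 .
\end{equation}
Moreover, for each $\gamma\in\Gamma_f$ there are laws $P_x^{n,\gamma}\in\cP_x$, Borel in $x$, such that
\begin{equation}\label{eq:low}
\sup_{\pi\in\core(\cE)}\int E_{P_x^{n,\gamma}}|S_nf-\gamma|\,\pi(dx)\to0 .
\end{equation}
\end{lemma}
\begin{proof}
For $g=v\cdot f$, Lemma \ref{lem:mart} and \eqref{eq:marg} give
\[
\limsup_n\hE\big[(S_ng-c(g))^+\big]\le\cE\big[(M_Ng-c(g))^+\big],
\]
and the right-hand side tends to $0$ as $N\to\infty$. Since $\dist(y,\Gamma_f)=\max_{|v|=1}(v\cdot y-c(v\cdot f))^+$, we obtain \eqref{eq:up} by using finite nets in the unit sphere.

For \eqref{eq:low} we may assume $\gamma=0$ and $|f|\le1$. Then $c(v\cdot f)\ge0$ for all $v$. Let $\Lambda$ be a finite $\e$-net in the unit sphere. Choose $N$ such that $\eta=\max_{v\in\Lambda}(M_N(v\cdot f))^-$ satisfies $\cE[\eta]\le\e$. Put $Z_k=\frac1N\sum_{i<kN}f(X_i)$, so that $|Z_k|\le k$. At time $kN$, select the first $v\in\Lambda$ within distance $\e$ of $-Z_k/|Z_k|$, or the first element of $\Lambda$ if $Z_k=0$. During the next $N$ steps, use kernels which attain $M_N(v\cdot f)$. Under the resulting law $P_x\in\cP_x$,
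\[
E_{P_x}\big[|Z_{k+1}|^2\mid\cF_{kN}\big]\le|Z_k|^2+2k\big(\e+\eta(X_{kN})\big)+1 .
\]
Therefore
\[
E_{P_x}|S_{KN}f|^2\le\frac1K+\frac2K\sum_{k<K}\big(\e+T^{kN}\eta(x)\big).
\]
The integral of the right-hand side against any $\pi\in\core(\cE)$ is at most $1/K+4\e$. Also $|S_nf-S_{KN}f|\le2N/n$ for $K=\lfloor n/N\rfloor\ge1$. Letting $\e$ tend to $0$ slowly enough with $n$ proves \eqref{eq:low}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\Omega,\cH,\cE,T)$ be an ergodic SMS, and let $f:\Omega\to\R^d$ be an observable with $\cE[|f|^r]<\infty$ for some $r>2$. Then $\Gamma_f$ is nonempty, compact and convex, and the following three statements hold.
\begin{enumerate}
\item[(i)] $\lim_n\dist(S_nf,\Gamma_f)=0$, $P$-a.s.\ for every $P\in\cP$.
\item[(ii)] For quasi-every $x$ there is $P_x\in\cP_x$ under which the set of cluster points of $(S_nf)$ is a.s.\ equal to $\Gamma_f$.
\item[(iii)] For every bounded Lipschitz function $\varphi$ on $\R^d$,
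\[
\lim_n\cE\Big[\big|\hE_{\cdot}[\varphi(S_nf)]-\max_{\Gamma_f}\varphi\big|\Big]=0,
\qquad\text{and so}\qquad\lim_n\hE[\varphi(S_nf)]=\max_{\Gamma_f}\varphi .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $f$ is bounded. By ergodicity, Lemma \ref{lem:scalar} applies to every $v\cdot f$. A countable dense set of directions gives (i), and Lemma \ref{lem:steer} gives \eqref{eq:up} and \eqref{eq:low}.

In general, let $f_L\in\cH^d$ be the projection of $f$ onto the ball of radius $L$, and put $g_L=|f-f_L|$. Then $\e_L:=\cE[g_L]\le L^{1-r}\cE[|f|^r]\to0$. So $m\mapsto m(f)$ is continuous and affine on $\cM$, and $\Gamma_f$ is a compact convex set within Hausdorff distance $\e_L$ of $\Gamma_{f_L}$. Since $\hE[S_ng_L]\le\e_L$ for all $n$, the statements \eqref{eq:up} and \eqref{eq:low} pass from $f_L$ to $f$, the latter by a diagonal choice of the laws. For $\lambda>\e_L$, the fixed point
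\[
x\mapsto\V_x\Big(\limsup_nS_ng_L>\lambda\Big)
\]
vanishes on a non-polar set by Theorem \ref{thm:max}. By ergodicity it vanishes q.s. Thus $\limsup_nS_ng_L\le\e_L$ q.s., and (i) passes to $f$ as well.

In (iii), the upper bound follows from \eqref{eq:up} and Lemma \ref{lem:dp}(ii). The lower bound follows from \eqref{eq:low}, with $\gamma$ a maximum point of $\varphi$ on $\Gamma_f$.

For (ii), take a sequence $(\gamma_j)$ in $\Gamma_f$ of which every tail is dense. Put $t_0=0$ and $t_j=t_{j-1}+n_j$, where $n_j\ge2^jt_{j-1}$ is so large that the supremum in \eqref{eq:low} for $(n_j,\gamma_j)$ is at most $2^{-j}$. Define $P_x$ by following $P^{n_j,\gamma_j}_{X_{t_{j-1}}}$ between the times $t_{j-1}$ and $t_j$. Let $\pi\in\core(\cE)$ and $P=\int P_x\,\pi(dx)$. By \eqref{eq:marg},
\[
E_P|S_{t_j}f-\gamma_j|\le\big(1+2\cE[|f|]\big)2^{-j}.
\]
Hence $S_{t_j}f-\gamma_j\to0$ $P$-a.s. Together with (i), this shows that $P_x$ has the required property for $\pi$-almost every $x$. As $P_x$ does not depend on $\pi$, the exceptional set is polar.
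\end{proof}

\begin{rem}
For bounded $f$, the proof uses ergodicity only through the constancy of $\overline{v\cdot f}$ and $\underline{v\cdot f}$, $v\in\R^d$. The theorem thus holds for such $f$ whenever these long-run values do not depend on the initial state. This form is suited to a process with memory, for which the whole past is taken as the state.
\end{rem}

\begin{rem}\label{rem:01}
In an ergodic SMS, $\V_x(A)$ is q.s.\ constant for each $A\in\cI$. By \eqref{eq:levy}, the constant is $1$ as soon as $\V(A)>0$. So $\V(\cI)=\{0,1\}$, which is the condition of \cite{CMM}. If $\Gamma_f$ has more than one point, two stationary chains with different means show that some $A\in\cI$ has $\V(A)=\V(A^c)=1$.
\end{rem}

\section{Ergodic decomposition and finite ergodic components}\label{sec:dec}
Throughout this section $\cH=B_b(\Omega)$, so that $V$ is continuous. Then $\core(\cE)$ is dominated by a finite measure \cite[IV.9.1--2]{DS}, and every subset of it is dominated by a countable convex combination of its own elements. We can therefore fix $\mu\in\core(\cE)$ with the same null sets as $V$, and $m\in\cM$ which dominates all of $\cM$. Let $q$ be a kernel with $q(x,\cdot)\in\cK(x)$ and $mq=m$. By continuity and the Borel--Cantelli lemma,
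\begin{equation}\label{eq:ac}
V(A)\to0\quad\text{as}\quad\mu(A)\to0 .
\end{equation}

By \eqref{eq:inv}, $T$ respects q.s.\ equality. Each fixed point thus agrees q.s.\ with some $h\in\cH$ satisfying $Th=h$ q.s. For such $h$ and quasi-every $x$, the sequence $h(X_n)$ is a supermartingale under every $P\in\cP_x$, and a martingale under the kernel of Lemma \ref{lem:dp}(i). Hence
\begin{equation}\label{eq:fix}
M_nh=\overline h=h\quad\text{q.s.}
\end{equation}
This shows that ergodicity is also necessary for the conclusions of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:equiv}
The following four statements are equivalent:
\begin{enumerate}
\item[(i)] the system is ergodic;
\item[(ii)] for each $A\in\cI$, either $\V_x(A)=0$ q.s.\ or $\V_x(A)=1$ q.s.;
\item[(iii)] statements (i) and (ii) of Theorem \ref{thm:main} hold for all $f\in\cH$;
\item[(iv)] statement (iii) of Theorem \ref{thm:main} holds for all $f\in\cH$.
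\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} and Remark \ref{rem:01}, (i) implies the others. Conversely, let $h\in\cH$ satisfy $Th=h$ q.s. Under (iii) we have $\overline h=c(h)$ q.s., and under (iv) we have $\cE[|M_nh-c(h)|]\to0$. Under (ii), $\overline h$ is q.s.\ equal to $\sup\{t:\V(\limsup_nS_nh>t)>0\}$. In each case $h$ is q.s.\ constant by \eqref{eq:fix}.
\end{proof}

We now drop ergodicity. Let $\Omega_0=\{dm/d\mu>0\}$. Then $c(1_{\Omega_0^c})=0$, so Lemma \ref{lem:c} gives
\begin{equation}\label{eq:hit0}
\V(X_k\notin\Omega_0\text{ for all }k<n)\to0 .
\end{equation}
Among the Borel functions $h:\Omega\to[0,1]$ with $Th\le h$ q.s., choose a sequence $(h_i)$ which is dense in the $L^1(\mu)$ norm. Put $\kappa=(h_i)_{i\ge1}:\Omega\to[0,1]^{\mathbb N}$. Every fixed point is q.s.\ a Borel function of $\kappa$. For a Borel set $D\subset[0,1]^{\mathbb N}$, write $[D]=\Omega_0\cap\kappa^{-1}D$.

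\begin{definition}
The \emph{ergodic components} are the nonempty sets $[\{z\}]$, $z\in[0,1]^{\mathbb N}$. The system has \emph{finite ergodic components} if, up to a polar set, $\Omega_0$ is the union of finitely many components, each of capacity $1$.
\end{definition}

\begin{theorem}\label{thm:dec}
Quasi-surely, the path visits $\Omega_0$ infinitely often and meets only finitely many ergodic components. The limit $\kappa_\infty=\lim_n\kappa(X_n)$ exists q.s., and all late visits to $\Omega_0$ take place in $[\{\kappa_\infty\}]$. Moreover, $\V(\kappa_\infty\in D)=V([D])$ for every Borel set $D$.
\end{theorem}
\begin{proof}
Fix $P\in\cP$. Applying \eqref{eq:hit0} to the shifts of $P$ shows that $\Omega_0$ is a.s.\ visited infinitely often. The limit $\kappa_\infty$ exists because each $h_i(X_n)$ is a bounded supermartingale.

For the stationary chain $(m,q)$, the sequence $\kappa(X_n)$ is both stationary and convergent, hence constant in $n$. So for quasi-every $x\in\Omega_0$, the chain with kernel $q$ never leaves the component of $x$. If we follow $P$ until the first visit to $[D]$ and use $q$ from then on, we obtain a law in $\cP$ under which the path stays in $[D]$. By \eqref{eq:marg},
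\begin{equation}\label{eq:hit}
P(X_n\in[D]\text{ for some }n)\le V([D]).
\end{equation}

Let $\xi_l$ be finite Borel partitions of $[0,1]^{\mathbb N}$ with mesh tending to $0$. Form a random set $D_l$ by keeping each cell of $\xi_l$ independently with probability $\delta$. A path meeting infinitely many components meets $[C]$ for a number of cells $C\in\xi_l$ which tends to infinity with $l$. It therefore meets $[D_l]$ with probability tending to $1$. On the other hand, the mean of $\mu([D_l])$ is at most $\delta$. Averaging \eqref{eq:hit} over $D_l$ and using Markov's inequality, we get
\[
P(\text{infinitely many components are met})\le\sqrt\delta+\sup\{V(A):\mu(A)\le\sqrt\delta\}.
\]
By \eqref{eq:ac}, the right-hand side tends to $0$ with $\delta$.

Along the visits to $\Omega_0$, the convergent sequence $\kappa(X_n)$ thus takes finitely many values, so it is eventually equal to $\kappa_\infty$. Now \eqref{eq:hit} gives $\V(\kappa_\infty\in D)\le V([D])$. For the reverse inequality, start from any law in $\core(\cE)$ and use the kernel $q$.
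\end{proof}

\begin{theorem}\label{thm:fec}
The following two statements are equivalent:
\begin{enumerate}
\item[(i)] $\V(\cI)=\{0,1\}$;
\item[(ii)] the system has finite ergodic components.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). The event that $\kappa_\infty$ exists and lies in $D$ belongs to $\cI$. So $V([D])\in\{0,1\}$ by Theorem \ref{thm:dec}. By \eqref{eq:ac}, the positive values of the measure $D\mapsto\mu([D])$ are bounded away from $0$. This measure is therefore supported on finitely many atoms, and the corresponding components have capacity $1$.

(ii) $\Rightarrow$ (i). Let $A\in\cI$ with $\V(A)>0$, and put $h(x)=\V_x(A)$. This fixed point is q.s.\ constant on each of the finitely many components. By \eqref{eq:levy}, $h(X_n)\to1$ q.s.\ on $A$. Since $\Omega_0$ is visited infinitely often, one of the constants equals $1$. Hence $\V(A)=\cE[h]=1$.
\end{proof}

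We next obtain an ergodic theorem with multiple values. For transformations, each set $\Gamma^j_f$ below is a point, and the statement is the one in \cite{FHLZ}.

\begin{cor}\label{cor:multi}
Let $\{A_1,\ldots,A_k\}$ be a partition of $\Omega$ into non-polar Borel sets with $T1_{A_j}=1_{A_j}$. Suppose that every fixed point is q.s.\ constant on each $A_j$. For $f\in\cH^d$, let $\Gamma_f^j$ be the set of means $\nu(f)$ over stationary $\nu\ll\mu$ with $\nu(A_j)=1$. Then $\dist(S_nf,\Gamma_f^j)\to0$ q.s.\ on $\{X_0\in A_j\}$.
\end{cor}
\begin{proof}
Let $\pi\in\core(\cE)$ with $\pi(A_j)>0$, and put $\pi_j=\pi(\cdot\mid A_j)$ and $\cE'[g]=\sup_{n\ge0}\pi_j(T^ng)$. Then $\cE'$ satisfies \eqref{eq:inv}, $\cE'[1_{A_j^c}]=0$, and $\cE'[g]\le\cE[g]/\pi(A_j)$ for $g\ge0$. So $(\Omega,\cH,\cE',T)$ is an ergodic SMS. Its core contains $\pi_j$ and consists of probabilities $\nu\ll\mu$ with $\nu(A_j)=1$. Apply Theorem \ref{thm:main}(i) to this system.
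\end{proof}

Finally we prove a pointwise ergodic theorem for the operator $T$. The next lemma uses the idea of dominating a superadditive process by an additive one, as in Akcoglu and Sucheston \cite{AS}.

\begin{lemma}\label{lem:hopf}
If $g\in\cH$, $g\ge0$ and $\e>0$, then $m(\sup_nM_ng>\e)\le\cE[g]/\e$.
\end{lemma}
\begin{proof}
Let $(X_n)_{n\in\mathbb Z}$ be the two-sided stationary chain $(m,q)$. Put
\[
d_k=T^{k+1}g-qT^kg\ge0,\qquad F=g(X_0)+\sum_{k\ge0}d_k(X_{-k-1}).
\]
Then $E[F]=\lim_nm(T^ng)\le\cE[g]$. The operator $UY=E[Y\circ\sigma\mid X_j,\ j\le0]$ is a positive contraction on the integrable functions of $(X_j)_{j\le0}$, and $U1=1$. By telescoping,
\[
U^nF\ge\Big(q^ng+\sum_{k<n}q^{n-k-1}d_k\Big)(X_0)=T^ng(X_0).
\]
Hence $M_ng(X_0)\le\frac1n\sum_{k<n}U^kF$. Hopf's maximal inequality \cite{Garsia} says that the supremum of these averages exceeds $\e$ with probability at most $E[F]/\e$.
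\end{proof}

\begin{theorem}\label{thm:pointwise}
For every $f\in\cH$, $\lim_n\hE_x[S_nf]=\hE_x[\liminf_nS_nf]$ for quasi-every $x$.
\end{theorem}
\begin{proof}
Let $h\in\cH$ be a version of $\underline f$, so that $\liminf_nM_nf\ge h$ q.s. By \eqref{eq:fix}, $M_nf-h\le M_n(f-h)$ q.s., and $c(f-h)\le0$ by \eqref{eq:birk}. Thus $\limsup_n\mu(M_nf-h)\le0$ by Lemma \ref{lem:c}. It follows that $g_N=(M_Nf-h)^+$ tends to $0$ in $L^1(\mu)$, and so $\cE[g_N]\to0$ by \eqref{eq:ac}.

Put $f^*=\limsup_nM_nf$. Lemma \ref{lem:mart} and \eqref{eq:fix} give $f^*\le h+\sup_nM_ng_N$ q.s., for each $N$. By Lemma \ref{lem:hopf}, $f^*=h$ holds $m$-a.s., that is, q.s.\ on $\Omega_0$.

The recursion for $nM_nf$ shows that $\|M_nf-TM_nf\|\le2\|f\|/n$. So $f^*\le T(\sup_{n\ge k}M_nf)$ for all $k$, and $f^*\le Tf^*$ by regularity. The function $\Delta=f^*-h$ therefore satisfies $0\le\Delta\le1_{\Omega_0^c}T\Delta$ q.s. Iterating, we obtain
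\[
\cE[\Delta]\le\|\Delta\|\,\V(X_k\notin\Omega_0\text{ for all }k<n),
\]
which tends to $0$ by \eqref{eq:hit0}.
\end{proof}

\section{Application to non-invariant initial laws}\label{sec:app}
An invariant expectation need not be given in advance. Tightness from one initial state is enough.

\begin{theorem}\label{thm:tight}
Let $T$ be a sublinear Markov operator on $C_b(\Omega)$ whose fixed points are constant. Suppose that, for some $x$, the laws $P\circ X_n^{-1}$ with $P\in\cP_x$ and $n\ge0$ are tight. Let $f\in C_b(\Omega)^d$, and let $\Gamma$ be the set of means of $f$ under all stationary probabilities. Then:
\begin{enumerate}
\item[(i)] $\dist(S_nf,\Gamma)\to0$ a.s.\ under every $P\in\cP_x$;
\item[(ii)] under some $P\in\cP_x$, the set of cluster points of $(S_nf)$ is a.s.\ equal to $\Gamma$;
\item[(iii)] $\hE_x[\varphi(S_nf)]\to\max_\Gamma\varphi$ for every bounded Lipschitz $\varphi$.
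\end{enumerate}
\end{theorem}
\begin{proof}
The sublinear expectation $\cE[g]=\sup_{n\ge0}T^ng(x)$ satisfies \eqref{eq:inv}. It is regular by tightness and Dini's theorem, and $\delta_x\in\core(\cE)$. For $g\in C_b(\Omega)$, the constant $\underline g$ equals $c(g)$ by Lemma \ref{lem:scalar}. So \eqref{eq:birk} gives $m(g)\le c(g)\le\cE[g]$ for every stationary $m$. Hence $\Gamma=\Gamma_f$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
Consider the equation $dY_t=b(Y_t)\,dt+\Sigma(Y_t)\,dB_t$ on $\R^k$, driven by a $G$-Brownian motion. Assume that $b$ and $\Sigma$ are Lipschitz, and that $\Sigma Q\Sigma^{\mathsf T}$ is locally uniformly elliptic over all covariance scenarios $Q$. Let $T$ be the time-one operator. Under each law representing the $G$-expectation, the law of $(Y_n)_{n\ge0}$ is admissible. Suppose only that the tightness condition of Theorem \ref{thm:tight} holds. We check that fixed points are constant.

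By the Krylov--Safonov estimate (see \cite{ZZ2} for this setting), the functions $Tg$ with $g$ continuous and $\|g\|\le1$ are locally equicontinuous. This extends to upper semicontinuous $g$ by Lemma \ref{lem:dini}, and then to universally measurable $g$ by inner regularity. So every fixed point $h$ is continuous. A constant scenario gives a nondegenerate diffusion, which has an invariant probability by tightness. For this stationary diffusion, $h(Y_n)$ is a stationary bounded supermartingale, so $h(Y_1)=h(Y_0)$ a.s. The law of $(Y_0,Y_1)$ has full support, and hence $h$ is constant. Theorem \ref{thm:tight} therefore applies, without the dissipativity assumed in \cite{HLPQ} or the Lyapunov inequality assumed in \cite{ZZ2}.
\end{example}

Tightness at fixed times cannot be replaced by tightness of the expected occupation measures. The following example is in the spirit of \cite{CMS14}.

\begin{example}
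Let $\Omega=\mathbb Z_+$. From $x\ge1$ the process moves to $x-1$. At $0$ one may choose any $k\ge3$; the process then jumps to $k$ with probability $1/(k\log k)$ and stays at $0$ otherwise. All fixed points are constant. Let $f=1_{[L,\infty)}$ with $L\ge3$. Each step taken from $0$ starts an excursion with at most $1/\log L$ expected visits to $[L,\infty)$. So $\hE_0[S_nf]\le1/\log L$ for all $n$, and $m(f)\le1/\log L$ for every stationary $m$. Now choose $k=t+3$ whenever the process is at $0$ at time $t$. Since $\sum_k1/(k\log k)=\infty$, infinitely many jumps occur. Hence $\limsup_nS_nf\ge1/2$ a.s., however large $L$ is.
\end{example}

Nor is it enough to test ergodicity on continuous functions, even when the weak law holds.

\begin{example}
Let $\theta$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$, and let $Tg=g\circ\theta$ on $C_b(\Omega)$. Continuous fixed points are constant. Under $\pi$, let the blocks $[2^j,2^{j+1})$, $j\ge1$, independently be filled with ones with probability $1/j$, and let all other coordinates be $0$. Then $\cE[g]=\sup_{n\in\mathbb Z}\pi(g\circ\theta^n)$ is regular and invariant. Take $f(\omega)=\omega_0$. Since $\pi(f\circ\theta^n)\to0$ as $|n|\to\infty$, we have $\hE[S_nf]\to0$ and $\Gamma_f=\{0\}$. But infinitely many blocks are filled $\pi$-a.s., so $\limsup_nS_nf\ge1/2$ with capacity $1$.
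\end{example}

\end{document}
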